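\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Hamiltonian graphs of minimum degree three\\ need not have a second long cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Hamiltonian graph on $n$ vertices with minimum degree at least $3$.
Thomassen conjectured in 1996 that $G$ has an edge whose deletion and whose contraction both leave a Hamiltonian graph.
Gir\~ao, Kittipassorn, and Narayanan proved that $G$ has a second cycle of length $n-o(n)$, and conjectured that it has one of length $n-O(1)$.
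We disprove both conjectures.
For all $k\ge2$ and $n\ge 6k^2+19k$, we construct such a graph with exactly one Hamiltonian cycle, in which every other cycle misses at least $k$ vertices.
Thus a second longest cycle may miss $\Omega(\sqrt n)$ vertices.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or multiple edges.
A path or cycle in a graph $G$ is \emph{Hamiltonian} if it contains every vertex of $G$.
The graph $G$ is \emph{Hamiltonian} if it has a Hamiltonian cycle, and \emph{uniquely Hamiltonian} if it has exactly one.
For an edge $e$, we write $G-e$ and $G/e$ for the graphs obtained by deleting $e$ and by contracting $e$.

A cycle is uniquely Hamiltonian, but mild degree conditions often force a second Hamiltonian cycle.
By a theorem of Smith (see~\cite{Tutte}), no cubic graph is uniquely Hamiltonian.
Thomason~\cite{Thomason} extended this to graphs in which all degrees are odd, and Sheehan~\cite{Sheehan} conjectured the same conclusion for $4$-regular graphs.
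Minimum degree $3$ alone is not enough: Entringer and Swart~\cite{ES} found uniquely Hamiltonian graphs in which two vertices have degree $4$ and all others have degree $3$.
Fleischner~\cite{Fleischner} later found uniquely Hamiltonian graphs with minimum degree $4$; see also Brinkmann and De Pauw~\cite{BD}.

One may still hope that minimum degree $3$ forces a second cycle that is almost Hamiltonian.
In 1996, Thomassen proposed the following reduction principle for Hamiltonian graphs.

\begin{conjecture}[Thomassen~\cite{Thomassen}]\label{conj:T}
Every Hamiltonian graph $G$ with minimum degree at least $3$ has an edge $e$ such that $G-e$ and $G/e$ are both Hamiltonian.
\end{conjecture}

Such an edge exists if $G$ has two Hamiltonian cycles, and also if $G$ has a cycle missing exactly one vertex.
Conjecture~\ref{conj:T} therefore holds when all degrees are odd.
It also holds for bipartite graphs, since uniquely Hamiltonian bipartite graphs have vertices of degree $2$~\cite{Thomassen}.
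Goedgebeur, Meersman, and Zamfirescu~\cite{GMZ} studied the conjecture further and checked it for small graphs by computer.

Gir\~ao, Kittipassorn, and Narayanan~\cite{GKN} obtained an asymptotic result.
They proved that if an $n$-vertex graph with minimum degree at least $3$ has a Hamiltonian cycle, then it has another cycle of length $n-O(n^{4/5})$.
Wang, Yang, Yu, and Zheng~\cite{WYYZ} lowered the exponent to $2/3$.
The error term was expected to be bounded, which is a weakening of Conjecture~\ref{conj:T}.

\begin{conjecture}[Gir\~ao, Kittipassorn, and Narayanan~\cite{GKN}]\label{conj:GKN}
There is a constant $K$ such that every $n$-vertex graph with minimum degree at least $3$ and a Hamiltonian cycle has another cycle of length at least $n-K$.
\end{conjecture}

In response to a related problem of H\"aggkvist, Zhan~\cite{Zhan} recently constructed Hamiltonian graphs with prescribed minimum degree and no cycles of length just below $n$.
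That problem allows any number of Hamiltonian cycles, whereas a counterexample to either conjecture above must be uniquely Hamiltonian.
We show that both conjectures are false, even for $3$-connected graphs.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $n\ge6k^2+19k$, there is a uniquely Hamiltonian graph $G_{k,n}$ on $n$ vertices with minimum degree $3$ such that
\begin{enumerate}
\item a longest non-Hamiltonian cycle of $G_{k,n}$ has length exactly $n-k$;
\item for every edge $e$, exactly one of $G_{k,n}-e$ and $G_{k,n}/e$ is Hamiltonian;
\item $G_{k,n}$ is $3$-connected if $k\ge3$.
\end{enumerate}
\end{theorem}

In particular, Conjecture~\ref{conj:T} has a counterexample of every order $n\ge62$.
Moreover, the exponent in the results of~\cite{GKN,WYYZ} cannot be lowered below $1/2$.

\begin{corollary}\label{cor:sqrt}
For every $n\ge62$, there is an $n$-vertex graph with minimum degree $3$ and a Hamiltonian cycle such that every other cycle has length less than $n-\sqrt{n/6}+3$.
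\end{corollary}

We do not know whether $1/2$ is the correct exponent.

Our construction adapts the method that Choi~\cite{Choi} used to find induced-saturated graphs for even cycles.
Choi places identical blocks around a ring and counts the edges that a cycle uses in each connection between blocks.
A degree count shows that these numbers all have the same parity.
Thus the behavior of a cycle in one connection constrains it around the whole ring, and this rules out induced cycles of one prescribed length.
In our ring, a degree count shows that the corresponding numbers are all equal for a sufficiently long cycle.
Hence a long cycle that departs from the Hamiltonian cycle somewhere must do so in every connection.
The new ingredient is a block in which every such departure loses a vertex.

Section~\ref{sec:properties} contains the construction and its basic properties.
In Section~\ref{sec:nocycle} we determine the length of a second longest cycle.
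In Section~\ref{sec:edge} we treat deletion and contraction, and complete the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sqrt}.
The proofs use none of the results cited above.

\section{Properties of the graph $G_{k,n}$}\label{sec:properties}

Fix integers $k\ge2$ and $n\ge6k^2+19k$.
We begin with the pieces from which the blocks are made.

Take a path $v_1v_2\cdots v_9$, and subdivide each of the edges $v_3v_4$, $v_5v_6$, $v_8v_9$ at least $k$ times.
The new vertices form three paths $T_1,T_2,T_3$, respectively, which we call \emph{threads}.
The resulting path
\[
 v_1\,v_2\,v_3\,T_1\,v_4\,v_5\,T_2\,v_6\,v_7\,v_8\,T_3\,v_9
\]
is the \emph{spine}.
A \emph{piece} is a graph obtained from a spine by adding the five edges
\[
 v_1v_7,\qquad v_2v_5,\qquad v_3v_6,\qquad v_4v_9,\qquad v_5v_8 .
\]
See Figure~\ref{fig:piece}.
Within a piece, every thread vertex has degree $2$.
The neighbors of the other vertices are listed below, where $T_j$ stands for the appropriate end of that thread.
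\begin{equation}\label{eq:neighbors}
\begin{array}{l@{\qquad}l@{\qquad}l}
 v_1:\ v_2,v_7 & v_2:\ v_1,v_3,v_5 & v_3:\ v_2,v_6,T_1\\[2pt]
 v_4:\ v_5,v_9,T_1 & v_5:\ v_2,v_4,v_8,T_2 & v_6:\ v_3,v_7,T_2\\[2pt]
 v_7:\ v_1,v_6,v_8 & v_8:\ v_5,v_7,T_3 & v_9:\ v_4,T_3
\end{array}
\end{equation}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.25cm,y=1cm,
  vtx/.style={circle,draw,fill=white,inner sep=1.3pt,font=\small},
  thr/.style={rectangle,rounded corners,draw,fill=orange!25,minimum width=0.95cm,font=\small}]
  \foreach \i/\x in {1/0,2/1,3/2,4/4,5/5,6/7,7/8,8/9,9/11}{
    \node[vtx] (v\i) at (\x,0) {$v_{\i}$};
  }
  \foreach \i/\x in {1/3,2/6,3/10}{
    \node[thr] (t\i) at (\x,0) {$T_{\i}$};
  }
  \draw[line width=1pt] (v1)--(v2)--(v3)--(t1)--(v4)--(v5)--(t2)--(v6)--(v7)--(v8)--(t3)--(v9);
  \draw[blue!70!black] (v1) to[bend left=35] (v7);
  \draw[blue!70!black] (v3) to[bend left=30] (v6);
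  \draw[blue!70!black] (v2) to[bend right=35] (v5);
  \draw[blue!70!black] (v5) to[bend right=35] (v8);
  \draw[blue!70!black] (v4) to[bend right=40] (v9);
\end{tikzpicture}
\caption{A piece. The spine is horizontal, and each box is a path on at least $k$ vertices.}
\label{fig:piece}
\end{figure}

The graph $G_{k,n}$ consists of $k$ vertices $z_i$, called \emph{hubs}, and $2k$ disjoint pieces $F_i^a$, where $i\in\mathbb Z_k$ and $a\in\{0,1\}$.
If every thread has exactly $k$ vertices, then there are $k+2k(9+3k)=6k^2+19k$ vertices in total.
We lengthen one thread, if necessary, so that there are exactly $n$.
Besides the edges of the pieces, $G_{k,n}$ has edges of three types.
\begin{enumerate}
\item A \emph{middle edge} joins the vertex $v_1$ of $F_i^0$ to the vertex $v_1$ of $F_{i+1}^1$.
\item A \emph{back edge} joins the vertex $v_9$ of $F_i^a$ to $z_i$.
\item A \emph{forward edge} joins each thread vertex of $F_i^a$ to $z_{i+1}$.
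\end{enumerate}

The \emph{block} $B_i$ consists of $F_i^0$, $F_{i+1}^1$, and the middle edge between them.
Let $Z$ be the set of hubs.
The components of $G_{k,n}-Z$ are precisely the $k$ blocks.
The back edges and forward edges incident with $F_i^0\cup F_i^1$ form the $i$th \emph{connection}.
See Figure~\ref{fig:ring}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,
  pc/.style={rectangle,rounded corners,draw,fill=gray!12,minimum width=1.15cm,minimum height=0.7cm,font=\small},
  hub/.style={circle,draw,fill=white,minimum size=0.85cm,inner sep=0pt,font=\small}]
  \node[pc] (a1) at (0,2) {$F_{i-1}^1$};
  \node[pc] (a0) at (2,2) {$F_{i-1}^0$};
  \node[pc] (b1) at (4,2) {$F_{i}^1$};
  \node[pc] (b0) at (6,2) {$F_{i}^0$};
  \node[pc] (c1) at (8,2) {$F_{i+1}^1$};
  \node[pc] (c0) at (10,2) {$F_{i+1}^0$};
  \node[hub] (za) at (1,0) {$z_{i-1}$};
  \node[hub] (zb) at (5,0) {$z_{i}$};
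  \node[hub] (zc) at (9,0) {$z_{i+1}$};
  \node[hub] (zd) at (13,0) {$z_{i+2}$};
  \draw[line width=1pt] (-1.2,2)--(a1)--(za)--(a0)--(b1)--(zb)--(b0)--(c1)--(zc)--(c0)--(11.2,2);
  \foreach \p/\z in {a1/zb,a0/zb,b1/zc,b0/zc,c1/zd,c0/zd}{
    \draw[orange!85!black,dashed,line width=0.9pt] (\p)--(\z);
  }
  \node[font=\small] at (3,2.7) {$B_{i-1}$};
  \node[font=\small] at (7,2.7) {$B_{i}$};
\end{tikzpicture}
\caption{Part of $G_{k,n}$. Solid lines are middle edges and back edges. Each dashed line represents all forward edges of one piece.}
\label{fig:ring}
\end{figure}

The two spines in $B_i$, together with the middle edge and the two back edges, form a path from $z_i$ to $z_{i+1}$ through all vertices of $B_i$.
The union of these $k$ paths is a Hamiltonian cycle, which we denote by $C$.

\begin{lemma}\label{lem:degree}
The graph $G_{k,n}$ has minimum degree $3$.
If $k\ge3$, then it is $3$-connected.
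\end{lemma}

\begin{proof}
Every hub has degree at least $6k+2$, the vertex $v_5$ of each piece has degree $4$, and all other vertices have degree $3$.

Let $k\ge3$, and let $X$ be a set of at most two vertices.
We first show that the hubs outside $X$ lie in one component of $G_{k,n}-X$.
The hubs $z_i$ and $z_{i+1}$ are joined by a path through $F_i^0$ and by a path through $F_i^1$.
If $X$ contains no hub, then it meets both of these pieces for at most one $i$.
If $X$ contains a hub, then it meets both for no $i$.
This proves the claim unless $X$ consists of two non-consecutive hubs.
In that case, each deleted hub $z_{i+1}$ is bypassed by a path from $z_i$ to $z_{i+2}$ through $B_i$.

Now suppose that a component $D$ of $G_{k,n}-X$ contains no hub, and let $F=F_i^a$ be a piece that meets $D$.

\textbf{Case 1}: $|X\cap V(F)|\le1$.

The cycle $v_1v_2v_3T_1v_4v_5T_2v_6v_7v_1$ and the path $v_7v_8T_3v_9v_4$ show that $F$ is $2$-connected, so $D$ contains $F-X$.
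Hence $X$ consists of $z_{i+1}$ and one of $z_i,v_9$.
It follows that $D$ also contains the other piece in the block of $F$.
That piece is adjacent to a hub other than $z_i$ and $z_{i+1}$, a contradiction.

\textbf{Case 2}: $|X\cap V(F)|=2$.

No hub is deleted, so $D$ contains no thread vertex and no vertex of another piece.
Thus $V(D)\subseteq W$, where $W=\{v_1,\ldots,v_9\}\subseteq V(F)$.
For $j\notin\{2,7\}$, choose a neighbor $v_j'$ of $v_j$ outside $W$.
These seven vertices are distinct, since threads have at least two vertices.
If $v_j\in V(D)$, then $v_j'\in X$.

If $D$ contained $v_2$ or $v_7$, then each of the three neighbors $v_j$ of that vertex would give a different element of $X$, namely $v_j$ or $v_j'$.
So $D$ contains neither $v_2$ nor $v_7$.
As the minimum degree is $3$, the component $D$ has two distinct vertices $v_j,v_\ell$, and then $X=\{v_j',v_\ell'\}$ is disjoint from $W$.
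But $W$ induces a connected graph, so $v_2\in V(D)$, a contradiction.
\end{proof}

The next two lemmas describe the paths in a piece that start at $v_1$ and end at a neighbor of a hub.
Both proofs use only~\eqref{eq:neighbors} and the fact that a path has exactly two edges at each of its internal vertices.

\begin{lemma}\label{lem:spine}
In a piece, the spine is the only path from $v_1$ to $v_9$ that meets all three threads.
\end{lemma}

\begin{proof}
Let $P$ be such a path.
Thread vertices have degree $2$ in the piece and are not ends of $P$.
Hence $P$ contains the paths $v_3T_1v_4$, $v_5T_2v_6$, and $v_8T_3v_9$.

Since $v_9$ is an end of $P$, the edge $v_4v_9$ is not in $P$, so $v_4v_5$ is.
Thus $P$ contains $v_3T_1v_4v_5T_2v_6$, and it contains neither $v_2v_5$ nor $v_5v_8$.
The edge $v_3v_6$ would close a cycle, so it is not in $P$ either.
Therefore the second edges of $P$ at $v_3$, $v_6$, and $v_8$ are $v_2v_3$, $v_6v_7$, and $v_7v_8$, respectively.
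Finally, the second edge at $v_2$ is $v_1v_2$, so $P$ is the spine.
\end{proof}

\begin{lemma}\label{lem:thread}
A piece has no Hamiltonian path from $v_1$ to a thread vertex.
\end{lemma}

\begin{proof}
Suppose that $P$ is a Hamiltonian path of a piece from $v_1$ to a thread vertex $t$.
Exactly one of the two edges at $t$ is not in $P$; call it $tu$.
Every vertex of degree $2$ other than $v_1$ and $t$ has both of its edges in $P$.
In particular, $u$ is neither a thread vertex nor $v_9$, so $u\in\{v_3,v_4,v_5,v_6,v_8\}$.
Moreover, $P$ contains $v_4v_9$ and every edge incident with a thread vertex, except for $tu$.
We determine $P$ for each value of $u$.

\textbf{Case 1}: $u=v_3$.
The edges of $P$ at $v_3$ are $v_2v_3$ and $v_3v_6$.
Since $v_6$ is also joined to $T_2$ in $P$, the edge $v_6v_7$ is not in $P$.
So the edges at $v_7$ are $v_1v_7$ and $v_7v_8$, and $P=v_1v_7v_8T_3v_9v_4T_1$.

\textbf{Case 2}: $u=v_4$.
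The edges of $P$ at $v_4$ are $v_4v_5$ and $v_4v_9$.
Since $v_5$ is also joined to $T_2$ in $P$, the edge $v_2v_5$ is not in $P$.
So the edges at $v_2$ are $v_1v_2$ and $v_2v_3$, and $P=v_1v_2v_3T_1$.

\textbf{Case 3}: $u=v_5$.
In $P$, the vertex $v_4$ is joined to $T_1$ and to $v_9$, so $v_4v_5$ is not in $P$.
Thus the edges at $v_5$ are $v_2v_5$ and $v_5v_8$.
Since $v_8$ is also joined to $T_3$ in $P$, the edge $v_7v_8$ is not in $P$.
So the edges at $v_7$ are $v_1v_7$ and $v_6v_7$, and $P=v_1v_7v_6T_2$.

\textbf{Case 4}: $u=v_6$.
The edges of $P$ at $v_6$ are $v_3v_6$ and $v_6v_7$.
Since $v_3$ is also joined to $T_1$ in $P$, the edge $v_2v_3$ is not in $P$.
So the edges at $v_2$ are $v_1v_2$ and $v_2v_5$, and $P=v_1v_2v_5T_2$.

\textbf{Case 5}: $u=v_8$.
The edges of $P$ at $v_8$ are $v_5v_8$ and $v_7v_8$.
Since $v_5$ is also joined to $T_2$ in $P$, the edge $v_2v_5$ is not in $P$.
So the edges at $v_2$ are $v_1v_2$ and $v_2v_3$, and $P=v_1v_2v_3T_1v_4v_9T_3$.

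In every case $P$ reaches $t$ without visiting $u$, so it is not Hamiltonian.
\end{proof}

\section{The graph $G_{k,n}$ has no second long cycle}\label{sec:nocycle}

Call a cycle of $G_{k,n}$ \emph{long} if it misses fewer than $k$ vertices.
Since every thread has at least $k$ vertices, a long cycle meets every thread.

\begin{lemma}\label{lem:onepath}
Let $Q$ be a long cycle.
Then $Q$ contains every hub.
For every piece $F$, the graph $Q\cap F$ is a path with one end at $v_1$.
Exactly one edge of $Q$ joins $F$ to a hub, and this edge is incident with the other end of $Q\cap F$.
\end{lemma}

\begin{proof}
The cycle $Q$ meets all $k\ge2$ components of $G_{k,n}-Z$, so it contains a hub.
If $Q$ contains $h$ hubs, then $Q-Z$ is a disjoint union of at most $h$ paths, each lying in one block.
Hence $h=k$, and $Q\cap B_i$ is a single path for every $i$.

This path meets both pieces of $B_i$, and the middle edge is the only edge between them.
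So the path contains the middle edge, and deleting that edge leaves one path in each piece, with an end at $v_1$.
The edges of $Q$ between $B_i$ and $Z$ are the two edges that leave $Q\cap B_i$ at its ends.
\end{proof}

For a long cycle $Q$, let $c_i$ be the number of forward edges of $Q$ in the $i$th connection.

\begin{lemma}\label{lem:constant}
For every long cycle $Q$, we have $c_0=c_1=\cdots=c_{k-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onepath}, the cycle $Q$ has exactly two edges in the $i$th connection, so $2-c_i$ of them are back edges.
The edges incident with $z_i$ are the back edges of the $i$th connection and the forward edges of the $(i-1)$st connection.
Since $z_i$ has degree $2$ in $Q$,
\[
 2=(2-c_i)+c_{i-1}.
\]
Thus $c_i=c_{i-1}$ for every $i$.
\end{proof}

\begin{proposition}\label{prop:unique}
The only long cycle of $G_{k,n}$ is $C$.
\end{proposition}

\begin{proof}
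Let $Q$ be a long cycle.
By Lemma~\ref{lem:onepath}, each piece is joined to a hub by exactly one edge of $Q$.
By Lemma~\ref{lem:constant}, this edge is a forward edge for exactly $kc_0$ pieces.
In each of these pieces, $Q$ forms a path from $v_1$ to a thread vertex, so it misses a vertex of the piece by Lemma~\ref{lem:thread}.
Thus $Q$ misses at least $kc_0$ vertices.
Since $Q$ is long, $c_0=0$.

Therefore $Q$ has no forward edge.
In every piece, $Q$ forms a path from $v_1$ to $v_9$ that meets all three threads, and this path is the spine by Lemma~\ref{lem:spine}.
Hence $Q$ consists of all spines, middle edges, and back edges, that is, $Q=C$.
\end{proof}

The bound in Proposition~\ref{prop:unique} is attained.

\begin{proposition}\label{prop:attained}
The graph $G_{k,n}$ has a cycle of length $n-k$.
\end{proposition}

\begin{proof}
We modify $C$ in the $k$ pieces $F_0^0,F_1^1,F_2^1,\ldots,F_{k-1}^1$.
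In each of them, delete $v_9$ and add the forward edge at the neighbor of $v_9$ in $T_3$.

Write $z_k=z_0$.
The path through $B_0$ now joins $z_1$ to $z_2$.
For $1\le i\le k-2$, the path through $B_i$ joins $z_i$ to $z_{i+2}$.
The path through $B_{k-1}$ still joins $z_{k-1}$ to $z_k$.
Together these paths form a single cycle, which visits the hubs among $z_1,\ldots,z_k$ with even index in increasing order and then those with odd index in decreasing order.
This cycle misses only the $k$ deleted vertices.
\end{proof}

\section{Deleting or contracting an edge}\label{sec:edge}

Since $k\ge2$, Proposition~\ref{prop:unique} shows that $C$ is the only cycle of $G_{k,n}$ with length at least $n-1$.

\begin{proposition}\label{prop:edge}
For every edge $e$ of $G_{k,n}$, exactly one of $G_{k,n}-e$ and $G_{k,n}/e$ is Hamiltonian.
\end{proposition}

\begin{proof}
If $e\in E(C)$, then $C/e$ is a Hamiltonian cycle of $G_{k,n}/e$.
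The graph $G_{k,n}-e$ is not Hamiltonian, because $C$ is the only Hamiltonian cycle of $G_{k,n}$.

Now let $e=xy\notin E(C)$, so $C$ is a Hamiltonian cycle of $G_{k,n}-e$.
Suppose that $G_{k,n}/e$ also has a Hamiltonian cycle.
Deleting the contracted vertex from it leaves a Hamiltonian path $P$ of $G_{k,n}-\{x,y\}$, and each end of $P$ is adjacent to $x$ or to $y$.
If one of $x,y$ is adjacent to both ends, then $G_{k,n}$ has a cycle of length $n-1$.
Otherwise, one end is adjacent to $x$ and the other to $y$, so $G_{k,n}$ has a Hamiltonian cycle containing $e$.
In both cases we obtain a long cycle other than $C$, contrary to Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G_{k,n}$ has $n$ vertices.
By Lemma~\ref{lem:degree}, it has minimum degree $3$, and it is $3$-connected if $k\ge3$.
By Proposition~\ref{prop:unique}, it is uniquely Hamiltonian and all its other cycles have length at most $n-k$.
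Proposition~\ref{prop:attained} gives a cycle of length exactly $n-k$.
The statement on deletion and contraction is Proposition~\ref{prop:edge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Let $k$ be the largest integer with $6k^2+19k\le n$.
Since $n\ge62$, we have $k\ge2$.
By the choice of $k$,
\[
 n<6(k+1)^2+19(k+1)<6(k+3)^2,
\]
so $k>\sqrt{n/6}-3$.
By Theorem~\ref{thm:main}, the graph $G_{k,n}$ has the required properties.
\end{proof}

\section*{Acknowledgments}

The ring of blocks and the count of edges in each connection are adapted from Choi~\cite{Choi}.
Joining two copies of a nearly cubic graph, each with one vertex of degree $4$, goes back to Entringer and Swart~\cite{ES}.
The design of the piece was guided by the path rotations in Thomason's lollipop method~\cite{Thomason}.
The count of components in Lemma~\ref{lem:onepath} is the standard toughness argument~\cite{Chvatal}.

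\begin{thebibliography}{99}

\bibitem{BD}
G.~Brinkmann and M.~De Pauw.
Uniquely hamiltonian graphs for many sets of degrees.
\emph{Discrete Math. Theor. Comput. Sci.}, 26(3), Paper No.~7, 2024.

\bibitem{Choi}
I.~Choi.
Induced-saturated graphs exist for even cycles.
arXiv:2608.24202, 2026.

\bibitem{Chvatal}
V.~Chv\'atal.
Tough graphs and hamiltonian circuits.
\emph{Discrete Math.}, 5:215--228, 1973.

\bibitem{ES}
R.~C. Entringer and H.~Swart.
Spanning cycles of nearly cubic graphs.
\emph{J. Combin. Theory Ser. B}, 29:303--309, 1980.

\bibitem{Fleischner}
H.~Fleischner.
Uniquely Hamiltonian graphs of minimum degree 4.
\emph{J. Graph Theory}, 75:167--177, 2014.

\bibitem{GKN}
A.~Gir\~ao, T.~Kittipassorn, and B.~Narayanan.
Long cycles in Hamiltonian graphs.
\emph{Israel J. Math.}, 229:269--285, 2019.

\bibitem{GMZ}
J.~Goedgebeur, B.~Meersman, and C.~T. Zamfirescu.
Graphs with few hamiltonian cycles.
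\emph{Math. Comp.}, 89:965--991, 2020.

\bibitem{Sheehan}
J.~Sheehan.
The multiplicity of Hamiltonian circuits in a graph.
In \emph{Recent Advances in Graph Theory}, pages 477--480. Academia, Prague, 1975.

\bibitem{Thomason}
A.~G. Thomason.
Hamiltonian cycles and uniquely edge colourable graphs.
\emph{Ann. Discrete Math.}, 3:259--268, 1978.

\bibitem{Thomassen}
C.~Thomassen.
On the number of Hamiltonian cycles in bipartite graphs.
\emph{Combin. Probab. Comput.}, 5:437--442, 1996.

\bibitem{Tutte}
W.~T. Tutte.
On Hamiltonian circuits.
\emph{J. London Math. Soc.}, 21:98--101, 1946.

\bibitem{WYYZ}
X.~Wang, J.~Yang, G.~Yu, and R.~Zheng.
A note on long nontrivial cycle in Hamiltonian graphs.
Preprint, 2026.

\bibitem{Zhan}
X.~Zhan.
Hamiltonian graphs with prescribed minimum degree and no near-spanning cycles.
arXiv:2609.05468, 2026.

\end{thebibliography}

\end{document}
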